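\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathcal{J}}

\title{Ergodic dynamics of an acute asymmetric wedge billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a particle that falls under constant gravity inside a wedge whose walls make angles $\theta_1$ and $\theta_2$ with the vertical. Hyperbolicity is known for wedges wider than a right angle, while narrower wedges are usually described as having mixed dynamics. We prove that for an open set of acute wedges the billiard has nonzero Lyapunov exponents, is ergodic, and has a Bernoulli return map. The opening angles in this set come arbitrarily close to $\pi/4$. This value cannot be lowered: we determine the linear stability of the period-two orbit in every acute wedge, and deduce that almost every wedge of opening at most $\pi/4$ is not ergodic. We also obtain an open set of masses for which three gravitating particles that collide elastically on a line form an ergodic system.
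\end{abstract}

\section{Introduction}

In a classical billiard the particle travels along straight lines, and exponential instability is produced by the curvature of the boundary, as in Sinai's dispersing tables \cite{Sinai}. Under gravity the paths are parabolas, and two straight walls suffice.

This was discovered by Lehtihet and Miller \cite{LM}. Their simulations of a symmetric wedge showed chaos when the opening angle exceeds $\pi/2$, and a mixture of regular and chaotic motion when it is smaller. Richter, Scholz and Wittek \cite{RSW} studied the periodic orbits of the mixed regime. The symmetric wedge is equivalent to a system of two falling balls. In the wide case its hyperbolicity is due to Wojtkowski \cite{W90}, and its ergodicity to Chernov \cite{Chernov}; see also \cite{LW}. Rates of mixing were later obtained for certain mass ratios \cite{BBN,BN,BK}.

Less is known when the angles $\theta_1,\theta_2\in(0,\pi/2)$ between the walls and the vertical differ. Wojtkowski \cite{W90} proved that the Lyapunov exponents are nonzero if $\theta_1+\theta_2>\pi/2$, and he later treated wedges of higher dimension \cite{W98}. The right-angled wedge is integrable \cite{Anderson}. Anderson and Villet \cite{AV} explored the two-parameter family numerically and concluded that acute wedges vary between quasi-periodic and chaotic motion. They also saw some acute wedges that looked completely chaotic, and left this unexplained. We know of no earlier proof of hyperbolicity for any acute wedge with $\theta_1,\theta_2>0$.

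We show that completely chaotic acute wedges exist, and that they persist under changes of both angles. Ergodicity always refers to the Liouville measure on an energy surface.

\begin{theorem}\label{thm:main}
There is a constant $\kappa>0$ such that, whenever
\begin{equation}\label{eq:sector}
0<\theta_1-\frac{\pi}{4}<\kappa,\qquad 0<\theta_2<\kappa\Bigl(\theta_1-\frac{\pi}{4}\Bigr),
\end{equation}
the billiard flow and the collision map are ergodic, and their nontrivial Lyapunov exponents are nonzero almost everywhere. The return map $T$ to the flights from the first wall to the second is Bernoulli.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For almost every $(\theta_1,\theta_2)$ with $\theta_1+\theta_2\le\pi/4$ the billiard is not ergodic. Hence the infimum of $\theta_1+\theta_2$ over the interior of the set of ergodic parameters is exactly $\pi/4$.
\end{theorem}

The limiting case $\theta_2=0$ of \eqref{eq:sector} is one half of a wide symmetric wedge, and is covered by the results above. Theorem \ref{thm:main} does not follow from it by continuity. However small the tilt $\theta_2>0$ is, the particle can bounce on the second wall arbitrarily many times in succession, and these passages change the derivative by an amount that is not small.

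We write the linearized dynamics as a tridiagonal quadratic form and prove that it is positive definite along every orbit. The troublesome passages give negative terms, but they are isolated, and the neighbouring collisions outweigh them. The link between a spectral gap of such a form and hyperbolicity goes back to Aubry, MacKay and Baesens \cite{AMB}. Compensating rare bad passages by the surrounding orbit is also the strategy used for asymmetric lemon billiards by Bunimovich, Zhang and Zhang \cite{BZZ} and by Fan and Hasselblatt \cite{FH1,FH2}. For ergodicity we use Sinai's method in the form developed in \cite{LW,DM}, and we prove the required estimates directly.

\section{Model}

Write $s_i,c_i,t_i$ for the sine, cosine and tangent of $\theta_i$. We assume throughout that the wedge is acute, so that $t_1t_2<1$. Wall 1 is the ray $x=t_1y$ and wall 2 is the ray $x=-t_2y$, with $y\ge0$. The acceleration is $(0,-1)$ and reflections are elastic. All positive energies are equivalent under scaling, so we fix
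\[
p^2+\dot y^2+2y=1,\qquad p=\dot x .
\]
An orbit is stopped if it reaches the vertex.

The signed distances to the walls are $d_1=-c_1x+s_1y$ and $d_2=c_2x+s_2y$. Since $\ddot d_i=-s_i$, the quantities $a_i=(\dot d_i^{\,2}+2s_id_i)^{1/2}$ are constant during a flight. Moreover $a_i$ is the normal speed at a collision with wall $i$, and it is unchanged by that collision. Put
\[
X=c_1a_1,\qquad Y=c_2a_2 .
\]
A collision with wall 1 replaces $p$ by $p-2X$, and a collision with wall 2 replaces $p$ by $p+2Y$. Expanding the definition of $a_i$ gives
\[
\frac{1}{\sin(\theta_1+\theta_2)}\Bigl(\frac{c_2a_1^2}{s_1}+\frac{c_1a_2^2}{s_2}\Bigr)=\dot y^2+2y+\frac{p^2}{t_1t_2}.
\]
Conservation of energy therefore reads
\begin{equation}\label{eq:quadric}
\alpha X^2+\beta Y^2-p^2=K,
\end{equation}
where
\[
\alpha=\frac{t_2(1+t_1^2)^2}{(t_1+t_2)(1-t_1t_2)},\qquad
\beta=\frac{t_1(1+t_2^2)^2}{(t_1+t_2)(1-t_1t_2)},\qquad
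K=\frac{t_1t_2}{1-t_1t_2}.
\]
We note for later use that
\begin{equation}\label{eq:beta}
\beta-1=\frac{t_2\,(t_1^2-1+3t_1t_2+t_1t_2^3)}{(t_1+t_2)(1-t_1t_2)}.
\end{equation}

A flight from one wall to the other will be called a \emph{crossing}, and we write $P=|p|$ for its horizontal speed. Along a full parabola, $d_i$ is positive on a time interval of half-length $a_i/s_i$. The centres of these two intervals are $P(1/t_1+1/t_2)$ apart. The parabola gives a crossing exactly when the intervals overlap and neither contains the other, that is, when
\begin{equation}\label{eq:triangle}
|\lambda_1X-\lambda_2Y|<P<\lambda_1X+\lambda_2Y,\qquad
\lambda_1=\frac{t_2(1+t_1^2)}{t_1+t_2},\quad \lambda_2=\frac{t_1(1+t_2^2)}{t_1+t_2}.
\end{equation}
Let $\Delta$ be the set of triples $(X,Y,P)$ that satisfy \eqref{eq:quadric} and \eqref{eq:triangle}. It parametrizes the crossings in either direction.

Since $\lambda_1^2/\alpha+\lambda_2^2/\beta=1-t_1t_2$, the Cauchy--Schwarz inequality shows that the left side of \eqref{eq:quadric} is positive on the closed cone \eqref{eq:triangle}, except at the origin. Thus $\Delta$ is a bounded open curvilinear triangle on a smooth quadric. Its sides are transverse plane sections and correspond to parabolas through the vertex. Its corners are the points with $X=0$, $Y=0$ and $P=0$. We give $\Delta$ the metric induced from $\mathbb R^3$.

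\subsection{Collision maps}

Let $u$ be the velocity component up along wall 1 at a collision with that wall. After the collision, $-p=X-s_1u$. By conservation of energy, the collision point lies above the vertex exactly when $|s_1u|<R_1(X)$, where
\[
R_1(X)=t_1\sqrt{c_1^2-X^2},\qquad R_2(Y)=t_2\sqrt{c_2^2-Y^2}.
\]
When the parabola next meets the line of wall 1, the quantity $s_1u$ has decreased by $2X$. As $d_2$ is concave in time, the particle gets there without touching wall 2 if and only if that point is above the vertex. So the particle returns to wall 1, hits the vertex, or crosses, according as $-p$ is less than, equal to, or greater than $R_1(X)-X$. The same argument applies to wall 2, and by time reversal every crossing satisfies
\begin{equation}\label{eq:window}
|R_1(X)-X|<P<R_1(X)+X,\qquad |R_2(Y)-Y|<P<R_2(Y)+Y .
\end{equation}

A \emph{run} is a maximal sequence of consecutive collisions with one wall. A run on wall 1 that is entered by a crossing with speed $P$ keeps $X$ fixed. If
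\begin{equation}\label{eq:vertex}
P=(2k+1)X-R_1(X)\quad\text{for some integer }k\ge1,
\end{equation}
the particle reaches the vertex after $k$ collisions. Otherwise it leaves with speed $P'$, where
\begin{equation}\label{eq:run}
P+P'=2kX,\qquad k=\min\{k'\ge1:\ P<(2k'+1)X-R_1(X)\}.
\end{equation}
The new value of $Y$ is found from \eqref{eq:quadric}. For wall 2 the same rules hold with $Y$ and $R_2$, and we denote the number of collisions by $l$. In particular, $l=1$ whenever $Y\ge R_2(Y)$. A run that begins or ends at the vertex is called \emph{incomplete}.

These rules define two piecewise analytic involutions $I_1,I_2$ of $\Delta$. Both preserve the normalized measure $\mu$ proportional to $\alpha X\,|dX\,dP|=\beta Y\,|dY\,dP|$, which is the one induced by the Liouville measure. The return map to the crossings from wall 1 to wall 2 is
\[
T=I_1\circ I_2 .
\]
Almost every orbit crosses infinitely often. The flow and the collision map are therefore ergodic if and only if $T$ is, and their Lyapunov exponents are positive multiples of those of $T$.

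\section{Dynamics}

\subsection{Derivative of the collision maps}

Consider a maximal orbit with at least one crossing. Number its runs on wall 1 by $j$ in an interval of $\mathbb Z$. Run $j$ has parameters $X_j,k_j$, entry speed $P_j^-$ and exit speed $P_j^+$. For an infinitesimal variation of the orbit put $\zeta_j=\alpha X_j\,\delta X_j$. Then \eqref{eq:run} gives
\begin{equation}\label{eq:site}
A_j\zeta_j=\delta P_j^-+\delta P_j^+,\qquad A_j=\frac{2k_j}{\alpha X_j}.
\end{equation}

Next take the run on wall 2 between runs $j$ and $j+1$. Abbreviate $P=P_j^+$, $P'=P_{j+1}^-$, $\zeta=\zeta_j$ and $\zeta'=\zeta_{j+1}$. Differentiating \eqref{eq:quadric} and $P+P'=2lY$, we find
\begin{equation}\label{eq:bond}
\begin{pmatrix}\zeta\\ \zeta'\end{pmatrix}=B\begin{pmatrix}\delta P\\ \delta P'\end{pmatrix},\qquad
B=\begin{pmatrix}P-b&-b\\-b&P'-b\end{pmatrix},\qquad b=\frac{\beta Y}{2l}.
\end{equation}
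Let $D=-\det B=\beta Y^2-PP'$. We shall see that $D\neq0$ under \eqref{eq:sector}. To this run we attach the quadratic form
\begin{equation}\label{eq:E}
E=-\bigl\langle B^{-1}(\zeta,\zeta'),(\zeta,\zeta')\bigr\rangle
=\frac{(P'\zeta+P\zeta')^2}{(P+P')D}-\frac{(\zeta-\zeta')^2}{P+P'} .
\end{equation}
The second expression follows by expanding and using $b(P+P')=\beta Y^2$.

If the orbit begins or ends at the vertex, we use variations that preserve \eqref{eq:vertex} or its analogue for wall 2. For an incomplete run on wall 1, equation \eqref{eq:site} then holds with the missing $\delta P$ omitted and with
\[
A_j=\frac{2k_j+1-R_1'(X_j)}{\alpha X_j}\ge\frac{2k_j}{\alpha X_j}.
\]
For an incomplete run on wall 2, the single adjacent crossing satisfies $\zeta=\sigma\,\delta P$, and we set
\begin{equation}\label{eq:sigma}
E=-\frac{\zeta^2}{\sigma},\qquad \sigma=P-\frac{\beta Y}{2l+1-R_2'(Y)} .
\end{equation}

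Define a symmetric tridiagonal matrix $\J$ by
\[
\langle\J\zeta,\zeta\rangle=\sum_jA_j\zeta_j^2+\sum_{\text{runs on wall 2}}E .
\]
Its $(j,j+1)$ entry is $h_j=b/D\ne0$. Substituting \eqref{eq:bond} into \eqref{eq:site} gives
\begin{equation}\label{eq:jacobi}
(\J\zeta)_j=0 .
\end{equation}
We call the sequence $(\zeta_j)$ obtained by carrying a tangent vector along the orbit a \emph{Jacobi field}. Two consecutive terms determine the vector and can be prescribed freely. A Jacobi field satisfies \eqref{eq:jacobi} at all interior indices. It also does so at an end of the orbit if it is tangent to the curve of orbits that meet the vertex there.

\subsection{Fixed points of the collision maps}

Anderson and Villet \cite{AV} suspected that the fixed points of their wall-to-wall maps are always unstable. When $\theta_1\neq\theta_2$, a fixed point of one such map need not give a periodic orbit. The natural object is the period-two orbit that strikes both walls perpendicularly, which reduces to their fixed point in the symmetric case. General stability formulas for billiards with a potential are given in \cite{Dullin}; in our coordinates the calculation is short.

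\begin{proposition}\label{prop:fixed}
Every acute wedge has exactly one orbit of period two that alternates between the walls. At the corresponding fixed point,
\[
\operatorname{tr}DT=-2+\frac{4(1-\alpha)(1-\beta)}{\alpha\beta}.
\]
The orbit is elliptic if $(1-\alpha)(1-\beta)>0$ and hyperbolic if $(1-\alpha)(1-\beta)<0$. For almost every parameter of the first kind it is Lyapunov stable, and the billiard is not ergodic.
\end{proposition}

\begin{proof}
At a fixed point with $k=l=1$, equation \eqref{eq:quadric} shows that the two crossings have the same speed. Hence $X=Y=P$ and $(\alpha+\beta-1)P^2=K$. We have $0<\lambda_i<1$ and $\lambda_1+\lambda_2=1+t_1t_2$. So the ray $X=Y=P$ lies in the cone \eqref{eq:triangle}. It therefore meets $\Delta$ once, and $\alpha+\beta>1$.

At this point $\delta P=\alpha\,\delta X+\beta\,\delta Y$. In the coordinates $(X,Y)$ we obtain
\[
DI_1=\begin{pmatrix}1&0\\ 2(1-\alpha)/\beta&-1\end{pmatrix},\qquad
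DI_2=\begin{pmatrix}-1&2(1-\beta)/\alpha\\0&1\end{pmatrix}.
\]
This gives the trace, which is less than $2$ because $\alpha+\beta>1$.

The trace is a nonconstant analytic function of $(\theta_1,\theta_2)$. The rotation number is thus Diophantine for almost every elliptic parameter. By R\"ussmann's theorem \cite{Russmann}, an elliptic fixed point of an analytic area-preserving map with Diophantine rotation number is Lyapunov stable. It then has invariant neighbourhoods of arbitrarily small measure.
\end{proof}

Suppose that $\theta_1+\theta_2\le\pi/4$. Then $t_1\le(1-t_2)/(1+t_2)$, and so
\[
t_1(t_1+3t_2+t_2^3)\le\frac{1+t_2+t_2^2-2t_2^3-t_2^5}{(1+t_2)^2}<1 .
\]
By \eqref{eq:beta} we have $\beta<1$, and by symmetry $\alpha<1$. Proposition \ref{prop:fixed} now gives the first assertion of Theorem \ref{thm:sharp}. The second follows from the first together with Theorem \ref{thm:main}.

\subsection{Wedges with a nearly vertical wall}

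From now on we assume \eqref{eq:sector} with $\kappa$ sufficiently small. Put
\[
\eta=\frac{t_1^2-1}{2},\qquad \eps=t_2,\qquad\text{so that}\qquad 0<\eta<3\kappa,\quad 0<\eps<\kappa\eta .
\]
In this subsection the constants in $O(\cdot)$ are absolute, and $f\approx g$ means $f=g+O(\kappa\eta)$. In particular $\eps\approx0$ and $\eta^2\approx0$. Direct expansion gives
\begin{equation}\label{eq:expand}
\alpha=4\eps(1+O(\eta)),\qquad \beta-1=2\eps\eta(1+O(\kappa)),\qquad K/\alpha\approx\tfrac14,
\end{equation}
and
\begin{equation}\label{eq:R1}
R_1(X)\approx1-X\quad\text{when } X=\tfrac12+O(\eta).
\end{equation}
By \eqref{eq:window}, every crossing has $|P-Y|<R_2(Y)\le\eps$.

A run on wall 2 will be called a \emph{defect} if $Y<100\eps$. Every other run on wall 2 is complete and has $l=1$.

\begin{lemma}\label{lem:orbit}
Suppose that an orbit leaves a defect by a crossing. Number the following runs on wall 1 by $1,2,\dots$, and let $Y_j$ belong to the run on wall 2 that follows run $j$. Then runs $1$ to $4$ are complete. They have the following values of $k_j$ and, up to $O(\kappa\eta)$, of the other variables:
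\[
\begin{array}{c|cccc}
j&P_j^-&X_j&k_j&P_j^+\text{ and }Y_j\\ \hline
1&0&1/2&1&1\\
2&1&1/2-\eta&2&1-4\eta\\
3&1-4\eta&1/2&1&4\eta\\
4&4\eta&1/2&1&1-4\eta
\end{array}
\]
The same holds backwards in time before a defect that is entered by a crossing. There are at least six runs on wall 1 between any two defects.
\end{lemma}

\begin{proof}
The first crossing has $Y,P_1^-=O(\eps)$. Thus $X_1^2=K/\alpha+O(\eps)$, and $X_1\approx1/2$.

Consider a run on wall 2 with $l=1$, and put $e=(P-P')/2$, so that $|e|<\eps$. Adding \eqref{eq:quadric} for its two crossings gives
\[
\alpha(X_j^2+X_{j+1}^2)=2K+2e^2-2(\beta-1)Y_j^2 .
\]
If $X_j=1/2+O(\eta)$, it follows from \eqref{eq:expand} that
\[
X_{j+1}\approx1-X_j-\eta Y_j^2,\qquad P_{j+1}^-\approx Y_j\approx P_j^+ .
\]
On wall 1 we have $P_j^+=2k_jX_j-P_j^-$. By \eqref{eq:run} and \eqref{eq:R1}, the integer $k_j$ is found by comparing $P_j^-$ with the thresholds $(2k+1)X_j-R_1(X_j)\approx(2k+2)X_j-1$.

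These rules produce the table row by row. The threshold for $k=1$ is approximately $1$ in rows 1, 3 and 4, where it exceeds $P_j^-$. In row 2 it is approximately $1-4\eta$, which is less than $P_2^-$, and the next threshold is near $2$. Each comparison has a margin of at least $3\eta$, so the errors do not affect it and the vertex is avoided. Also $Y_j>3\eta>100\eps$ in every row, so each of these runs on wall 2 has $l=1$ and is not a defect.

The backward statement follows by time reversal. The table shows that at least five runs on wall 1 separate two defects. If there were exactly five, the fourth from one end would be the second from the other. It would then have both $k=1$ and $k=2$.
\end{proof}

The following estimate is the main step. It includes orbits that begin or end at the vertex.

\begin{proposition}\label{prop:positive}
Let $\gamma=1/(20\eps)$. For every orbit with a crossing and every finitely supported real sequence $(\zeta_j)$ on its index set,
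\[
\langle\J\zeta,\zeta\rangle\ge\gamma\sum_j\zeta_j^2 .
\]
Moreover all matrices $B$ are invertible, and $\|B^{-1}\|\le H$ for a constant $H$ that depends only on the wedge.
\end{proposition}

\begin{proof}
\emph{Runs on wall 1.} Since $X_j<c_1<2^{-1/2}$, equation \eqref{eq:expand} gives $\eps A_j\ge0.7$ for all $j$. For the runs in Lemma \ref{lem:orbit} it gives $\eps A_j=k_j+O(\eta)$.

\emph{Complete runs on wall 2 with $l=1$.} Here $P+P'=2Y$ and $D=(\beta-1)Y^2+e^2>0$. By \eqref{eq:E},
\begin{equation}\label{eq:single}
E\ge\frac{(P'\zeta+P\zeta')^2}{2YD}-\frac{\zeta^2+\zeta'^2}{Y}.
\end{equation}
From $P,P'>R_2-Y$ we get $Y>R_2/2$. For a defect $R_2=\eps(1+O(\eps^2))$, so $Y>\eps/3$ in all cases. The entries of $B^{-1}$ are $O(Y/D)=O(1/((\beta-1)Y))$, and are therefore bounded.

\emph{Defects.} We claim that every defect satisfies
\begin{equation}\label{eq:defect}
\eps E\ge-(3+O(\kappa))(\zeta^2+\zeta'^2),
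\end{equation}
where $\zeta'$ is omitted if the run is incomplete. For a complete run with $l=1$ this follows from \eqref{eq:single} and $Y>R_2/2$.

Let the run be complete with $l\ge2$. By \eqref{eq:window}, $|P-P'|<2Y$. Hence $P,P'>(l-1)Y\ge Y$ and $PP'>(l^2-1)Y^2\ge3Y^2$. Since also $P,P'>R_2-Y$, both speeds exceed $R_2/2$. The Cauchy--Schwarz inequality gives, for real $v,v'$,
\[
b(v+v')^2\le\frac{\beta Y^2}{PP'}(Pv^2+P'v'^2)\le\frac\beta3(Pv^2+P'v'^2).
\]
The eigenvalues of $B$ are thus at least $(1-\beta/3)R_2/2=\eps(1+O(\kappa))/3$. This proves \eqref{eq:defect} and bounds $B^{-1}$.

If the run is incomplete, then $P=(2l+1)Y-R_2>R_2-Y$. This implies $R_2<(l+1)Y$, so $P>Y$ and again $P>R_2/2$. As $R_2'<0$, formula \eqref{eq:sigma} gives $\sigma\ge(1-\beta/3)R_2/2$. The claim follows.

\emph{Compensation.} Take runs $1,2,3$ on one side of a defect, numbered as in Lemma \ref{lem:orbit}. The two runs on wall 2 between them have $P,P',Y=1+O(\eta)$ and $D=O(\eps\eta)$. Add nine tenths of the terms $A_j\zeta_j^2$ for $j=1,2,3$ to the first terms of \eqref{eq:single} for these two runs. After multiplication by $\eps$, the sum is at least
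\begin{equation}\label{eq:block}
\bigl(\tfrac9{10}-O(\eta)\bigr)(\zeta_1^2+2\zeta_2^2+\zeta_3^2)
+\frac{(P_2^-\zeta_1+P_1^+\zeta_2)^2+(P_3^-\zeta_2+P_2^+\zeta_3)^2}{C_0\,\eta},
\end{equation}
where $C_0$ is absolute.

This expression is at least $\frac72\zeta_1^2$. Indeed, suppose that $\zeta_1=1$ and that \eqref{eq:block} is less than $7/2$. Its second term forces $\zeta_2=-1+O(\sqrt\eta)$ and $\zeta_3=1+O(\sqrt\eta)$. Its first term is then $18/5+O(\sqrt\eta)>7/2$, a contradiction.

Thus \eqref{eq:block} absorbs the negative multiple of $\zeta_1^2$ in \eqref{eq:defect}. By Lemma \ref{lem:orbit}, the triples used in this way exist and are pairwise disjoint. Each index still has $\eps A_j/10\ge0.07$ available. By \eqref{eq:single} it loses at most $0.01$ to each of the at most two adjacent runs that are not defects. At least $0.05\,\zeta_j^2$ remains in $\eps\langle\J\zeta,\zeta\rangle$.
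\end{proof}

\subsection{Hyperbolicity}

We now fix the wedge. Constants denoted by $C$ may depend on it.

A \emph{forward field} is a Jacobi field of one of three kinds:
\begin{itemize}
\item[(a)] it vanishes at some index, and is considered from that index on;
\item[(b)] it is tangent to a curve of orbits that start at the vertex;
\item[(c)] it decays exponentially as $j\to-\infty$.
\end{itemize}
\emph{Backward fields} are defined by reversing time, and satisfy the reversed estimates.

\begin{lemma}\label{lem:growth}
There is $\Lambda>1$ such that every forward field satisfies $|\zeta_m|\le C\Lambda^{m-n}|\zeta_n|$ for $m\le n$.
\end{lemma}

\begin{proof}
Let $S_n=\sum_{j\le n}\zeta_j^2$, summed over the range of the field. Apply Proposition \ref{prop:positive} to the field cut off after index $n$. In case (c), cut it off on the left as well and pass to the limit. By \eqref{eq:jacobi} only one boundary term survives, so
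\[
\gamma S_n\le-h_n\zeta_n\zeta_{n+1}\le HS_n^{1/2}|\zeta_{n+1}| .
\]
Hence $\zeta_{n+1}^2\ge(\gamma/H)^2S_n$, and $S_{n+1}\ge\Lambda^2S_n$ with $\Lambda^2=1+(\gamma/H)^2$. These two inequalities give the lemma.
\end{proof}

Suppose that run $j$ and its two neighbouring runs on wall 2 are complete. Equations \eqref{eq:run} and \eqref{eq:bond} show that the tangent vector $v$ at either crossing adjacent to run $j$ satisfies
\begin{equation}\label{eq:norm}
C^{-1}|\zeta_j|\le\|v\|\le C(|\zeta_{j-1}|+|\zeta_j|+|\zeta_{j+1}|).
\end{equation}
For the upper bound we use $\delta X=(\delta P^-+\delta P^+)/2k$ and the analogous formula for $\delta Y$.

We next check the hypotheses of the Katok--Strelcyn theory \cite{KS}. Let
\[
\rho(z)=\min\{\lambda_1X+\lambda_2Y-P,\ P+\lambda_1X-\lambda_2Y,\ P-\lambda_1X+\lambda_2Y\}.
\]
This function is comparable to the distance from $z$ to $\partial\Delta$, and $X,Y\ge\rho/C$. Also $\mu\{\rho\le r\}\le Cr$. The part of $\{\rho\le r\}$ inside a ball of radius $r'$ has measure at most $Crr'$.

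A branch of $I_i$ consists of the linear map \eqref{eq:run}, with at most $C/\rho(z)$ collisions, followed by a square root. It is its own inverse, and it continues analytically until the point or its image reaches $\partial\Delta$. It is H\"older continuous with exponent $1/2$ and constant $C/\rho(z)$. Its first two derivatives are bounded by a constant times a negative power of $\rho(z)\rho(I_iz)$.

Let $\Sigma$ be the union of $\partial\Delta$ and the set where $T$ is undefined. By the H\"older bounds, each of $\operatorname{dist}(z,\Sigma)$ and $\rho(z)\rho(I_2z)\rho(Tz)$ is bounded by a constant times a positive power of the other. Since $I_1$ and $I_2$ preserve $\mu$, we obtain the required conditions:
\begin{itemize}
\item the $r$-neighbourhood of $\Sigma$ has measure at most $Cr^a$ for some $a>0$;
\item the first two derivatives of $T$ are bounded by a constant times a negative power of $\operatorname{dist}(z,\Sigma)$;
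\item $\log^+\|DT\|$ is integrable.
\end{itemize}
The same holds for $T^{-1}$. Lemma \ref{lem:growth} for fields of kind (a), together with \eqref{eq:norm}, shows that the top Lyapunov exponent is at least $\log\Lambda$ almost everywhere. The other exponent is its negative, because $T$ preserves area.

We shall use the following consequences of \cite{KS}. Almost every point has local stable and unstable manifolds. Their tangent vectors contract exponentially in forward and backward time respectively, and both families are absolutely continuous. If all powers of $T$ are ergodic, then $T$ is a K-automorphism \cite[Part II, Theorem 13.1]{KS}, and hence Bernoulli \cite{CH,OW}.

An \emph{unstable arc} is a smooth arc in a forward image of a local unstable manifold. Stable arcs are defined similarly. Absolute continuity gives Hopf's argument in its usual form:
\begin{quote}
(H) Let $G$ be invariant under a power of $T$. Let $U^u$ and $U^s$ be sets of positive measure whose points lie on chosen unstable and stable arcs respectively. If every arc of the first family crosses every arc of the second transversally, then the indicator function of $G$ is almost everywhere constant on $U^u\cup U^s$.
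\end{quote}

\subsection{Ergodicity}

We first show that the singularity curves are aligned with the stable and unstable directions.

\begin{lemma}\label{lem:chart}
There is an integer $n$ with the following property. If $T^jz_0$ is defined for $|j|\le n+1$, then $z_0$ has a neighbourhood $\mathcal O$ with coordinates in which $\mu$ is a multiple of area, and in which:
\begin{itemize}
\item[(i)] unstable arcs, and curves of points whose past meets the vertex, have slope at most $1/100$ relative to the horizontal;
\item[(ii)] stable arcs, and curves of points whose future meets the vertex, have slope at most $1/100$ relative to the vertical.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\mathcal O$ so that these iterates are analytic on it. In the coordinates $(\alpha X^2/2,P)$ a tangent vector is $(\zeta_0,\delta P_0^+)$, with slope $w=\delta P_0^+/\zeta_0$. Let $w^u(z)$ and $w^s(z)$ be the slopes of the nonzero fields that vanish at $-n$ and at $n$ respectively. Lemma \ref{lem:growth} shows that both are finite, and they depend continuously on $z$.

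Normalize these two fields by $\zeta_0=1$. Let $\chi$ agree with the first on $[-n,0]$, agree with the second on $[0,n]$, and vanish elsewhere. Then $\langle\J\chi,\chi\rangle=(\J\chi)_0=w^u-w^s$ by \eqref{eq:site}. Proposition \ref{prop:positive} gives $w^u-w^s\ge\gamma$.

The tangents to the curves in (i) are forward fields that extend back at least to index $-n$. Let $\zeta,\tilde\zeta$ be two forward fields with this property at the same point, normalized by $\zeta_0=\tilde\zeta_0=1$. The area $\zeta_j\,\delta\tilde P_j^+-\tilde\zeta_j\,\delta P_j^+$ is independent of $j$. At $j=0$ it is the difference of their slopes. At $j=-n$ it is at most $C\Lambda^{-2n}$ in modulus, by Lemma \ref{lem:growth} and \eqref{eq:bond}. The slopes in (i) are therefore within $C\Lambda^{-2n}$ of $w^u(z)$. In the same way, those in (ii) are within $C\Lambda^{-2n}$ of $w^s(z)$.

Fix $n$ with $C\Lambda^{-2n}<\gamma/400$. Shrink $\mathcal O$ until $w^u$ and $w^s$ vary by less than $\gamma/400$. Then take linear coordinates with basis $(1,w^u(z_0))$, $(1,w^s(z_0))$.
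\end{proof}

Let $Q\subset\mathcal O$ be a closed square with sides parallel to the new axes. Divide it into $N^2$ square cells of side $r$. A point is \emph{$u$-long} if an unstable arc through it extends a horizontal distance $3r$ on both sides. We define \emph{$s$-long} points similarly, using stable arcs and vertical distance. A cell is \emph{good} if its $u$-long points and its $s$-long points each fill at least half of its area.

\begin{lemma}\label{lem:cells}
The number of cells that are not good is $o(N)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
We treat $u$-long points; the other case follows by reversing time. Write $z_{-i}$ for the $i$th crossing before $z$, counting both directions. Each map $z\mapsto z_{-i}$ preserves $\mu$.

\emph{Where an arc can end.} By Lemma \ref{lem:growth} and \eqref{eq:norm}, an unstable arc in $\mathcal O$ of horizontal extent at most $3r$ has length at most $C\Lambda^{-i/2}r$ at the $i$th previous crossing. For almost every $z$, recurrence gives arbitrarily large $m$ for which both halves of the local unstable manifold at $T^{-m}z$ are longer than a fixed positive number. Choose $m$ so large that this number exceeds $C\Lambda^{-m}r$.

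Follow the image of that manifold from $z$ for as long as the itinerary stays the same. The manifold cannot be exhausted within horizontal distance $3r$. So if $z$ is not $u$-long, the arc ends within this distance at a point $z^*$ for which some previous crossing lies on $\partial\Delta$. Take the most recent such crossing, with index $i$. Then the past of $z^*$ meets the vertex, and
\begin{equation}\label{eq:cut}
\rho(z_{-i})\le C\Lambda^{-i/2}r .
\end{equation}

\emph{Cuts in the distant past.} Fix $\nu>0$. We claim that there is $M$ with the following property for all small $r$. The set $Z$ of points that satisfy \eqref{eq:cut} for some $i$, with more than $M$ collisions between $z_{-i}$ and $z$, has measure at most $\nu r$.

The indices $i>i_0$ contribute at most $C\Lambda^{-i_0/2}r$, which is less than $\nu r/2$ for large $i_0$. Fix $i\le i_0$, and let $n_1,\dots,n_i$ be the lengths of the runs after $y=z_{-i}$. We choose bounds $M_1,\dots,M_i$ successively. Consider the points $y$ with
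\[
n_1\le M_1,\quad\dots,\quad n_{q-1}\le M_{q-1},\quad n_q>M_q .
\]
By \eqref{eq:run}, the crossing that enters run $q$ has $X\le1/M_q$ or $Y\le1/M_q$. It is therefore close to one of two corners of $\Delta$. It is obtained from $y$ by one of finitely many compositions of branches, and each of these extends continuously and injectively to the closure of its domain. Thus $y$ lies in a neighbourhood of a fixed finite set, and this neighbourhood shrinks to that set as $M_q\to\infty$. Its intersection with $\{\rho\le Cr\}$ has measure at most $\nu r/(2i_0^2)$ once $M_q$ is large. Summing over $q$ and $i$ proves the claim, with $M$ the largest of the sums $M_1+\dots+M_i$.

\emph{Cuts in the recent past.} Let $\Gamma$ be the set of points of $\mathcal O$ whose past reaches the vertex after at most $M$ collisions. We may take $\mathcal O$ to be an open square. Only finitely many itineraries occur. Each gives a smooth semialgebraic curve, which is an image of \eqref{eq:vertex} or of its analogue for wall 2. Different itineraries give disjoint curves. By Lemma \ref{lem:chart}, $\Gamma$ is a finite union of disjoint graphs over horizontal intervals, with slopes at most $1/100$.

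Enlarge each cell to the concentric square of side $7r$. Only $o(N)$ enlarged cells meet two of the graphs. Indeed, outside discs of radius $r'$ about the finitely many endpoints the graphs are a positive distance apart, and inside these discs they meet $O(r'N+1)$ enlarged cells. Here $r'$ can be taken arbitrarily small.

In any other cell, consider a point outside $Z$ that is not $u$-long. Apart from a null set, such a point is joined by an unstable arc to the one graph that meets the enlarged cell. Extend that graph horizontally beyond its ends. The point is then within vertical distance $6r/100$ of it. Such points fill at most $12/100$ of the cell.

So if the $u$-long points fill less than half of this cell, then $Z$ fills at least a quarter of it. There are at most $C_Q\nu N$ cells of this kind, where $C_Q$ is independent of $\nu$ and $N$. Since $\nu$ is arbitrary, the lemma follows.
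\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be invariant under $T^m$ for some $m\ge1$. We first show that $G$ has zero or full measure in $Q$.

Suppose that two good cells are equal or share a side. By Lemma \ref{lem:chart}, each long unstable arc from one crosses each long stable arc from the other. By (H), the indicator function of $G$ has one value, almost everywhere, on the long points of both cells. This value is therefore constant along any chain of adjacent good cells.

Assume that $G$ and its complement both have positive measure in $Q$. By the Lebesgue density theorem there is $a>0$ such that, for all large $N$, at least $aN^2$ cells are more than three quarters filled by $G$, and at least $aN^2$ by its complement. So at least $aN$ rows contain a cell of the first kind, and at least $aN$ columns contain a cell of the second kind. By Lemma \ref{lem:cells}, one such row and one such column consist entirely of good cells. The value is $1$ along the row and $0$ along the column. This is impossible, because they meet.

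The indicator function of $G$ is thus almost everywhere constant near each point $z_0$ as in Lemma \ref{lem:chart}. If the future of $z$ avoids the vertex, then $T^{m(n+1)}z$ is such a point, and $T^{m(n+1)}$ is a local diffeomorphism at $z$. The same conclusion therefore holds near $z$. Likewise it holds if the past of $z$ avoids the vertex.

The remaining points meet the vertex in both time directions. They lie on intersections of analytic curves from two countable families. A vector tangent to both curves at such a point gives a finite sequence with $\J\zeta=0$ at every index. By Proposition \ref{prop:positive} this sequence vanishes, and so does the vector. The intersections are therefore transverse, and the remaining points form a countable set.

The triangle $\Delta$ stays connected after a countable set is removed. Hence $\mu(G)$ is $0$ or $1$. All powers of $T$ are ergodic, and so $T$ is Bernoulli. The Lyapunov exponents were treated in the previous subsection, and the statements about the flow and the collision map follow from those about $T$.
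\end{proof}

\subsection{Three gravitating particles}

Lehtihet and Miller \cite{LM} related the wedge to one-dimensional gravitation. Consider particles at $x_1\le x_2\le x_3$ with masses $m_1,m_2,m_3$ and potential energy $\sum_{i<j}m_im_j|x_i-x_j|$. They rebound elastically rather than pass through one another, and their centre of mass is fixed.

The gaps $x_2-x_1$ and $x_3-x_2$ have constant accelerations $-(m_1+m_2)$ and $-(m_2+m_3)$. In the kinetic energy metric the system is therefore a wedge billiard, with
\[
\cos^2(\theta_1+\theta_2)=\frac{m_1m_3}{(m_1+m_2)(m_2+m_3)},\qquad
\frac{s_1^2}{s_2^2}=\frac{m_1(m_1+m_2)}{m_3(m_2+m_3)} .
\]
The opening angle is always acute, so Wojtkowski's criterion never applies. Solving for the angles gives
\[
t_1^2=\frac{m_1m_2}{m_3(m_1+m_2+m_3)},\qquad t_2^2=\frac{m_2m_3}{m_1(m_1+m_2+m_3)} .
\]
As $m_1\to\infty$ we have $t_1^2\to m_2/m_3$ and $t_2\to0$. Theorem \ref{thm:main} thus has the following consequence.

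\begin{corollary}
There is $\kappa'>0$ with the following property. If $1<m_2/m_3<1+\kappa'$ and $m_1$ is sufficiently large, depending on $m_2$ and $m_3$, then this system is ergodic on every positive energy surface, and its nontrivial Lyapunov exponents are nonzero almost everywhere.
\end{corollary}

\section{Conclusion}

A right angle does not separate ergodic wedges from mixed ones once the wedge may be tilted. We have found an open set of acute wedges that are hyperbolic and ergodic, and we have shown that $\pi/4$ is the exact lower limit for the opening angles in any such set. Complete chaos in an acute wedge, which was reported numerically in \cite{AV}, is thus a real phenomenon. On the other hand, the period-two orbit is stable for almost every parameter with $(1-\alpha)(1-\beta)>0$.

The sector \eqref{eq:sector} is thin. We have not computed $\kappa$, and we do not claim that the sector contains the parameters simulated in \cite{AV}. Up to a null set, every ergodic acute wedge lies in the region $(1-\alpha)(1-\beta)\le0$. It remains open how much of that region is ergodic, and how fast correlations decay there.

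\end{document}
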